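\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Periodic Points of Prym Eigenform Loci in All Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the periodic points of every nonarithmetic Prym eigenform locus.
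Outside the hyperelliptic components, which reduce to genus 2, they are the fixed points of the Prym involution, with exactly two exceptions.
The loci $\Omega E_8(2,1,1)$ in genus 3 and $\Omega E_5(4,4)$ in genus 5 each carry one further pair, coming from the regular octagon and the icosahedron.
This extends Freedman's theorem beyond the minimal strata and completes the answer to a question of Apisa--Wright for these loci.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A regular point $p$ of a translation surface $X$ is \emph{periodic} if the $\GL^+(2,\RR)$-orbit closures of $X$ and of the marked surface $(X,p)$ have the same dimension.
On a Veech surface this says that $p$ has finite orbit under the affine group.
The periodic points of an orbit closure are those of the surfaces whose orbit is dense in it.

Apisa--Wright \cite[Problem 1.5]{AW} asked for the periodic points of McMullen's Prym eigenform loci $\Omega E_D(\kappa)$, which occur in genera 2 through 5.
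M\"oller \cite{Moller} and Apisa \cite{Apisa} found them in genus 2.
Freedman \cite{Freedman} showed that in the minimal strata in genera 3 and 4 they are the fixed points of the Prym involution.
We treat every stratum.
Call a component of a locus \emph{hyperelliptic} if all of its surfaces are hyperelliptic.

\begin{theorem}\label{thm:main}
Let $\cM$ be a connected component of a Prym eigenform locus $\Omega E_D(\kappa)$, where $D$ is not a square and $\kappa$ is arbitrary.
\begin{enumerate}
\item If $\cM$ is not hyperelliptic and is neither $\Omega E_8(2,1,1)$ nor $\Omega E_5(4,4)$, then its periodic points are the regular fixed points of the Prym involution.
\item The loci $\Omega E_8(2,1,1)$ and $\Omega E_5(4,4)$ are connected. Besides the regular fixed points, each has exactly two periodic points, and the Prym involution exchanges them.
\item If $\cM$ is hyperelliptic, then its surfaces are genus 2 eigenforms or double covers of them. Its periodic points are the regular preimages of the Weierstrass points and, if the genus 2 surfaces fill $\Omega E_5(1,1)$, of the two golden points of that locus.
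\end{enumerate}
\end{theorem}

The proof is summarized in \S\ref{sec:overview}.
When the zeros are moved with the absolute periods held fixed, the points in (2) move $\sqrt2$ and $\sqrt5$ times as fast as the zeros, respectively.
To our knowledge they have not been observed before.

\subsection*{Applications of Theorem \ref{thm:main}}
We record one consequence of the theorem and one of its proof.

\begin{itemize}
\item \textbf{Individual surfaces in genus 3.}
In the strata $(2,1,1)$ and $(2,2)$ the orbit of an eigenform is closed or dense in its component \cite{LNorbits}, and no primitive eigenform has closed orbit \cite{LM,BF}.
An imprimitive nonarithmetic surface of genus 3 is an unramified double cover of a surface of genus 2, so it does not lie in the stratum $(2,1,1)$.
This gives:
\begin{corollary}\label{cor:genus3}
Every nonarithmetic Prym eigenform in $\Omega\cM_3(2,1,1)$ has exactly three periodic points, or five if $D=8$.
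Every primitive nonarithmetic Prym eigenform in $\Omega\cM_3(2,2)$ has exactly four.
\end{corollary}

\item \textbf{Connected components in genera 4 and 5.}
The degenerations of \S\ref{sec:velocity} give:
\begin{corollary}\label{cor:connected}
For nonsquare $D$, the eigenforms of discriminant $D$ lying over any one of the quadratic strata $\cQ(6,-1^2)$, $\cQ(4,1,-1)$, $\cQ(3,2,-1)$ and $\cQ(8)$ have at most one nonhyperelliptic component.
\end{corollary}
\end{itemize}

\subsection*{Previous Work}
Finiteness of the set of periodic points is due to Gutkin--Hubert--Schmidt \cite{GHS} and M\"oller \cite{Moller} for nonarithmetic Veech surfaces, and to Eskin--Filip--Wright \cite{EFW} for all orbit closures that do not consist of torus covers.
The golden points were proposed by Wright and confirmed by Kumar--Mukamel \cite{KM}.

The work closest to ours, besides \cite{Freedman}, is Apisa's treatment of the stratum $(1,1)$ \cite{Apisa}, from which we take the idea of following a periodic point while zeros collide.
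His argument uses the classification of Teichm\"uller curves in that stratum, which has no known analogue in most Prym loci.
We use Filip's twisted torsion theorem \cite{Filip} instead.
The collapse of a saddle connection in a Prym eigenform is due to Lanneau--Nguyen \cite{LNcomp}, who showed that suitable saddle connections exist in genus 3.
Our analysis of parallel saddle connections is in the spirit of Masur--Zorich \cite{MZ}.
The exceptional points are constructed with Hecke correspondences on covers of the sphere, the method of Eskin--McMullen--Mukamel--Wright \cite{EMMW} and Apisa \cite{ApisaHH}.

\begin{remark}
Theorem \ref{thm:main} describes the eigenforms whose orbit is dense in their component.
An eigenform with a smaller orbit closure can have more periodic points, as the double covers of genus 2 eigenforms inside $\Omega E_D(1,1,1,1)$ show.
Such orbit closures have not been classified in general, and we do not determine their periodic points.
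\end{remark}

\subsection*{Outline of Paper}
Section \ref{sec:background} collects the results we quote.
Section \ref{sec:rel} studies how a periodic point moves relative to the zeros, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.
Appendix \ref{app:good} finds the saddle connections that we collapse.

\section{Background}\label{sec:background}

\subsection{Prym Eigenforms}\label{sec:prym}
A \emph{Prym form} is a translation surface $(X,\omega)$ of genus $g$ with an involution $\tau$ such that $\tau^*\omega=-\omega$ and $Y=X/\tau$ has genus $g-2$.
The square $\omega^2$ descends to a quadratic differential $q$ on $Y$.
Its singularities of odd order are the images of the $10-2g$ fixed points of $\tau$.
The locus $\Omega E_D(\kappa)$ consists of the Prym forms with zeros of orders $\kappa$ that are eigenforms for real multiplication of discriminant $D$ on the Prym variety \cite{McMullen}.
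We regard $\tau$ as part of the data.
Throughout, $D$ is not a square, $K=\QQ(\sqrt D)$, and $c\mapsto c'$ is Galois conjugation.

The anti-invariant cohomology splits as $H^1(X;\RR)^-=S\oplus S'$.
Here $S$ is spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$, and $S'$ is both its Galois conjugate and its symplectic complement.
Hence a class in $H_1(X;\QQ)^-$ with zero period is zero.
The anti-invariant holomorphic forms are spanned by $\omega$ and a \emph{conjugate eigenform} $\omega'$, whose class lies in $S'\otimes\CC$.

Let $\Sigma$ be the set of zeros.
In period coordinates, a component $\cM$ consists of the classes in $H^1(X,\Sigma;\CC)^-$ whose absolute part lies in $S\otimes\CC$ \cite{McMullen,LNorbits}.
Every direction containing a cylinder is periodic \cite{LNper}.

We need two facts of Lanneau--Nguyen about the minimal strata.
Number the horizontal prongs at the zero cyclically, and describe a horizontal saddle connection by its pair of prongs.

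\begin{theorem}[\cite{LN3,LN4}]\label{thm:LN}
\leavevmode
\begin{enumerate}
\item If $D=8k^2$, then $\Omega E_D(4)$ is a single orbit.
If $k\ge2$, it contains a surface whose horizontal saddle connections are $\{0,5\}$, $\{2,3\}$, $\{7,8\}$, of length $\lambda$, and $\{1,4\}$, $\{6,9\}$, of length $\mu$.
\item The locus $\Omega E_D(6)$ is a single orbit.
If $D\neq5$, it contains a surface whose horizontal saddle connections are $\{2,3\}$, $\{4,5\}$, $\{9,10\}$, $\{11,12\}$, of length $\lambda$, then $\{0,7\}$, of length $2\lambda$, and $\{1,6\}$, $\{8,13\}$.
The midpoint of $\{0,7\}$ is the regular fixed point.
\end{enumerate}
\end{theorem}

These are their Models A$+$ and A, which are called $S(w,e)$ and $X(w,e)$ in \cite{Freedman}.
In (1) one can take $(w,e)=(k^2,0)$.

\subsection{Rel Deformations and Velocities}
Let $z_1,\tau z_1,\dots,z_r,\tau z_r$ be the zeros not fixed by $\tau$, so that $\dim\cM=r+2$.
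For small $\xi\in\CC^r$, the \emph{rel deformation} $X+\xi\in\cM$ moves $z_i$ by $\xi_i$ and $\tau z_i$ by $-\xi_i$, and preserves the absolute periods.
If $\xi\in e^{i\theta}\RR^r$, the path $X+s\xi$ continues until a saddle connection in direction $\theta$ shrinks to a point.

A periodic point $p$ determines an orbit closure $\cN$ of marked surfaces that is finite over $\cM$ and is cut out by linear equations over $K$ \cite{AW,Wright}.
So there is a \emph{velocity} $v(p)\in K^r$ such that $p$ moves by $v(p)\cdot\xi$ under a rel deformation.
Likewise $v(z_i)=e_i$ and $v(\tau z_i)=-e_i$, where the $e_i$ are the standard basis vectors, and fixed points have velocity $0$.
For a path $\gamma$ from $x$ to $y$ put $v(\gamma)=v(y)-v(x)$.

Call $(X,p)\in\cN$ \emph{generic} if any two integral relative homology classes with parallel nonzero periods have periods in constant ratio near $(X,p)$.
We use the same word for unmarked surfaces.
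Generic surfaces are dense, and genericity is $\GL^+(2,\RR)$-invariant.

\subsection{Twisted Torsion}

\begin{theorem}[Filip \cite{Filip}]\label{thm:filip}
Let $P$ be a finite set of periodic points and $\gamma\in H_1(X,\Sigma\cup P;K)$.
If $\int_\gamma\omega=0$ on a neighborhood of $X$ in $\cM$, then $\int_{\gamma'}\omega'=0$ there.
\end{theorem}

Filip's theorem provides a rational absolute class $\delta$ with $\int_\gamma\omega=\int_\delta\omega$ and $\int_{\gamma'}\omega'=\int_\delta\omega'$.
The statement above follows, because $\int_\delta\omega=0$ forces $\int_\delta\omega'=0$.
Marked points are accommodated by passing to a cover branched over them.

\begin{lemma}\label{lem:abel}
Suppose $\cM$ is not hyperelliptic, and let $\rho$ be a path from $x$ to $y$, each a zero or a periodic point.
If $\int_\rho\omega=0$ on an open subset of $\cM$, then $x=y$ or both points are fixed by $\tau$.
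\end{lemma}
\begin{proof}
We may assume that $X$ is not hyperelliptic.
By Theorem \ref{thm:filip}, $\int_\rho\omega'=0$ as well, so every holomorphic form has zero integral over $\rho-\tau\rho$.
By Abel's theorem, $y+\tau x$ and $x+\tau y$ are linearly equivalent.
Since $X$ is not hyperelliptic, these divisors are equal.
\end{proof}

\subsection{Cylinder Decompositions}
A periodic direction is \emph{stable} if its saddle connections have velocity $0$.
On a generic surface every cylinder direction is stable, since its saddle connections are proportional to a core curve.

\begin{lemma}\label{lem:cyl}
Suppose the horizontal direction is stable.
Then $Y$ has exactly $r+2$ horizontal cylinders $C_i$.
After scaling, their circumferences $c_i$ lie in $K$, and they are not all commensurable.
Adding $\zeta_i\in\CC$ to the segments crossing $C_i$ is tangent to $\cM$ if and only if $\sum c_i'\zeta_i=0$.
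In particular the heights satisfy $\sum c_i'h_i=0$.
\end{lemma}
\begin{proof}
Let $\gamma_i$ be the preimage of a core curve of $C_i$, oriented to the right.
The dual classes $\gamma_i^*$ are a basis for the anti-invariant relative classes that vanish on the horizontal saddle connections.
By stability this space contains the $r$-dimensional space of rel deformations.
Its image in $H^1(X)^-$ is rational and isotropic and contains $\operatorname{Im}\omega$.
The image is therefore the sum of a line in $S$ and a line in $S'$, so there are $r+2$ cylinders.
It also follows that the $\gamma_i$ span a line over $K$ in $H_1(X;\QQ)^-$, which gives the claims about the $c_i$.
Finally, $\sum\zeta_i\gamma_i^*$ is tangent to $\cM$ exactly when it is orthogonal to $S'$, and classes in $S'$ take values proportional to $c_i'$ on the $\gamma_i$.
\end{proof}

\section{Periodic Points under Rel Deformations}\label{sec:rel}

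In this section $\cM$ is not hyperelliptic, $r\ge1$, and $p$ is a periodic point.
The following lemma underlies the whole proof.

\begin{lemma}[No collisions]\label{lem:collide}
Along a path in $\cM$, the point $p$ never runs into a zero.
\end{lemma}
\begin{proof}
Suppose $p$ reaches the zero $z$ at $X_1\in\cM$.
The period of the short segment from $z$ to $p$ is then a nonzero linear function $\ell$ on a period chart around $X_1$, with $\ell(X_1)=0$.
Move around a small loop on which $\ell$ winds once about $0$.
The point $p$ turns through $2\pi$ about $z$ and arrives at a periodic point $\tilde p$, which differs from $p$ because the cone angle is at least $4\pi$.
The path from $p$ through $z$ to $\tilde p$ has period $\ell-\ell=0$ on an open set.
Neither endpoint is fixed by $\tau$, and this contradicts Lemma \ref{lem:abel}.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $(X,p)$ be generic and let $\sigma$ be a segment from a zero to $p$ with $v(\sigma)\neq0$.
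Then there are a saddle connection $\gamma$ and a constant $\beta>0$ such that $\int_\sigma\omega=\beta\int_\gamma\omega$ near $X$.
In particular $v(\sigma)=\beta v(\gamma)$.
\end{lemma}
\begin{proof}
If no saddle connection were parallel to $\sigma$, the rel deformations in its direction would exist for all time.
One of them shrinks $\sigma$ to a point, contrary to Lemma \ref{lem:collide}.
Now apply genericity.
\end{proof}

\begin{lemma}\label{lem:sweep}
Suppose $X$ has no vertical saddle connection.
Let $I$ be a horizontal segment or closed geodesic through $p$ that contains no zero, and let $0\neq\xi\in\RR^r$.
Along $X+is\xi$, $s\geq0$, there is a first time at which a zero reaches $I$, and every zero $z$ doing so at that time has $(v(z)-v(p))\cdot\xi\neq0$.
If $(X,p)$ is generic, it stays generic for all but countably many $s$.
\end{lemma}
\begin{proof}
The vertical flow is minimal, so each upward or downward separatrix from a zero $z$ meets $I$.
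Its length up to the first intersection changes at the rate $\mp(v(z)-v(p))\cdot\xi$.
Some rate is negative, because $v(z_i)-v(\tau z_i)=2e_i$.
For the last claim, the cross product of two periods is an affine function of $s$.
\end{proof}

\begin{proposition}\label{prop:trivial}
If $v(p)=0$, then $p$ is fixed by $\tau$.
If $r\ge2$, then $v(p)\neq\pm e_i$.
\end{proposition}
\begin{proof}
Suppose $v(p)=0$, or $r\geq 2$ and $v(p)=e_1$.
Choose $\xi\neq0$ with $v(p)\cdot\xi=0$ and apply Lemma \ref{lem:sweep} to a short segment $I$.
We obtain a surface with a segment $\sigma$ joining a zero $z$ to $p$, where $v(z)=\pm e_j$, and $j\neq1$ in the second case.
Perturb it to be generic and let $\gamma$ be as in Lemma \ref{lem:parallel}.

If $v(p)=0$, then $v(\gamma)$ is a nonzero multiple of $e_j$, so $\gamma\cup\tau\gamma$ contains a path from $\tau z$ to $z$.
If $v(p)=e_1$, then $v(\gamma)$ is a nonzero multiple of $e_1\mp e_j$, so $\gamma$ or $\tau\gamma$ joins $z_1$ to $z$.
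From $\sigma$, $\gamma$ and their images under $\tau$ we can thus build a path $\rho$ ending at $p$ and starting at $\tau p$ in the first case, at $z_1$ in the second.
The period of $\rho$ is a constant multiple of that of $\sigma$.
Since $v(\rho)=0\neq v(\sigma)$, the multiple is $0$.
Lemma \ref{lem:abel} shows that $p$ is fixed in the first case and gives a contradiction in the second.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Overview of the proof}\label{sec:overview}
Hyperelliptic components reduce to genus 2.
The other components are treated according to the number $r$ of pairs of exchanged zeros.
The case $r=0$ is Freedman's theorem.
For $r\ge2$, flat geometry forces a periodic point to have velocity $0$.

For $r=1$ the velocity is a number $\alpha\in K$.
We collapse the zeros and apply twisted torsion near the limit.
This shows that an explicit rational function exchanges $\alpha$ and $\alpha'$, which leaves three possibilities.
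Lemma \ref{lem:collide} eliminates one of them and fixes the discriminant in the other two.
Finally we construct the remaining points.

\subsection{Hyperelliptic components}\label{sec:hyp}
In genus 2, part (3) is the theorem of M\"oller and Apisa.
Let $g\geq3$ and let $\iota$ be the hyperelliptic involution.
The forms invariant under $\iota\tau$ are the anti-invariant forms of $\tau$.
So $\pi\colon X\to X_1=X/\iota\tau$ is a translation double cover of a nonarithmetic surface of genus 2, with $2g-6$ branch points.
Regular preimages of periodic points of $X_1$ are clearly periodic.

For the converse we use \cite[Corollary 1]{Apisa}.
It says that marking a set $B\subset X_1$ raises the dimension of the orbit closure by $|B|$, unless $B$ contains a zero, a periodic point, or two points exchanged by the hyperelliptic involution.
The branch set of $\pi$ is invariant under that involution.
Form $B$ by choosing one point from each pair of branch points that are neither zeros nor periodic.
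If $p$ is regular and $\pi(p)$ is not periodic, then the corollary applies to both $B$ and $B\cup\{\pi(p)\}$, so $p$ is not periodic.
This proves (3).

The cover $\pi$ is unramified in genus 3, and in genus 5 it ramifies at zeros of odd order.
Hence there are no hyperelliptic components with $\kappa=(2,1,1)$ or $(4,4)$.

On the other hand, suppose $q=f\theta^2$ with $\theta$ a holomorphic one-form and $f$ a function of degree two on $Y$.
Then $\sqrt f$ has degree two on $X$, so $X$ is hyperelliptic.
This always happens in $\cQ(1,1,-1^2)$.
It also happens in $\cQ(2,1,1)$, since a holomorphic quadratic differential in genus 2 is a product of two one-forms.

From now on $\cM$ is not hyperelliptic.
The stratum $\cQ(3,1)$ is empty \cite{MS}.
So if $r=0$, then $q$ lies in $\cQ(3,-1^3)$ or $\cQ(5,-1)$, the form $\omega$ has a single zero, and \cite[Theorem 1.1]{Freedman} applies.
If $r=1$, then $q$ lies in one of the six strata of Table \ref{tab:U}.

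\subsection{Two or more pairs of zeros}
Let $r\geq2$.
By Proposition \ref{prop:trivial} it suffices to derive a contradiction from $v(p)\notin V=\{0,\pm e_1,\dots,\pm e_r\}$.

In a stable horizontal direction, real rel deformations exist for all time.
If $p$ lay on a horizontal saddle connection, one of them would push $p$ into a zero.
So $p$ lies inside a cylinder.

Take a generic surface with a horizontal cylinder $C$ containing $p$, and shear it so that there is no vertical saddle connection.
Let $z$ be a zero on the boundary of $C$, and choose $\xi\neq0$ orthogonal to $v(p)-v(z)$.
Apply Lemma \ref{lem:sweep} to the closed geodesic through $p$ and stop shortly before a zero reaches it.
We get a second generic surface, on which the cylinder containing $p$ has a boundary zero $\tilde z$ with $(v(p)-v(\tilde z))\cdot\xi\neq0$.
Thus $v(p)-v(z)$ and $v(p)-v(\tilde z)$ are linearly independent.
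By Lemma \ref{lem:parallel} both have rational directions.
So $v(p)$ is the intersection of two rational lines, and $v(p)\in\QQ^r$.

We claim that on either surface $v(p)$ lies strictly between the velocities of the two boundaries of the cylinder $C$ containing $p$.
Let $C_1$ be the image of $C$ in $Y$, scaled so that $c_1=1$.
Vary the heights over the cone
\[
\Big\{h_i>0,\ \sum c_i'h_i=0\Big\}
\]
of Lemma \ref{lem:cyl}.
The direction remains stable, so $p$ stays inside $C$.
Its height $y$ in $C$ is thus a linear function on the cone with $0<y<h(C)$, where $h(C)$ is $h_1$ or $2h_1$.
The claim follows by differentiating along imaginary rel once we show that $y$ is a constant multiple of $h_1$.

If $c_i'>0$ for some $i\neq1$, then $h_1=0$ is a facet of the cone.
The function $y$ vanishes on this facet, and we are done.

Suppose instead that $c_i'<0$ for all $i\neq1$.
Lemma \ref{lem:parallel}, applied to a segment from the bottom of $C$ to $p$, gives $y=\beta\sum n_ih_i$.
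The $n_i$ are crossing numbers, and $\beta$ is rational because $v(p)$ is.
We now argue as in the Rational Height Lemma (see \cite{Freedman}).
For integers $k_i$ with $\sum k_ic_ic_i'=0$, twisting each $C_i$ by $k_ic_i$ is a loop in $\cM$, and it moves $p$ along $C$ by $\beta\sum n_ik_ic_i$.
Since $\cN$ is finite over $\cM$, this number is rational, that is, $\sum k_in_i(c_i-c_i')=0$.
Hence $n_i(c_i-c_i')=\nu c_ic_i'$ for a constant $\nu$, and $i=1$ gives $\nu=0$.
For $i\neq1$ we have $c_i>0>c_i'$, so $n_i=0$.
This proves the claim.

Therefore $v(p)$ is interior to two nonparallel segments with endpoints in $V$.
The only such point is $0$, a contradiction.

\subsection{One pair of zeros: the velocity}\label{sec:velocity}
Let $r=1$ and write $z=z_1$.
Call a saddle connection $\gamma$ of $Y$ \emph{good} if no other saddle connection is parallel to it and it joins the even zero of $q$
\begin{itemize}
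\item to the odd zero, if there is one;
\item to a pole, in $\cQ(4,-1^4)$ and $\cQ(6,-1^2)$;
\item to itself with nontrivial holonomy, in $\cQ(8)$.
\end{itemize}
By Proposition \ref{prop:good}, some surface in $\cM$ has a good saddle connection.
Shrink it by a rel deformation.
As nothing else is parallel to it, the surfaces converge to a translation surface $X_0$ in which the preimage $\Gamma$ of $\gamma$ is collapsed.

Outside $\cQ(8)$, the set $\Gamma$ is an arc from $\tau z$ to $z$ through a fixed point, and $X_0\in\Omega E_D(2g-2)$.
In $\cQ(8)$ it is a nonseparating invariant circle, whose two sides collapse to the two fixed points of a Prym form $X_0$ of genus 4.
Since $\cQ(3,1)$ is empty, $X_0$ has a single zero.
Anti-invariant classes have zero intersection with $\Gamma$, so there is a map $H_1(X;\ZZ)^-\to H_1(X_0;\ZZ)^-$ preserving periods and intersection numbers.
Both intersection forms have type $(2,2)$, so this map is an isomorphism and $X_0\in\Omega E_D(6)$.

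\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llclcc@{}}
\toprule
$q$ & $\kappa$ & $(a,b)$ & $U(x)/x$, with $y=x^2$ & $+1$ & $-1$\\ \midrule
$\cQ(4,-1^4)$ & $(2,2)$ & $(0,2)$ & $(15-10y+3y^2)/8$ & $1,\frac73$ & none\\
$\cQ(2,1,-1^3)$ & $(2,1,1)$ & $(2,1)$ & $(5y-3y^2)/2$ & $1,\frac23$ & $2$\\
$\cQ(6,-1^2)$ & $(3,3)$ & $(0,3)$ & $(35-35y+21y^2-5y^3)/16$ & $1$ & $3$\\
$\cQ(4,1,-1)$ & $(2,2,2)$ & $(2,2)$ & $(35y-42y^2+15y^3)/8$ & $1$ & none\\
$\cQ(3,2,-1)$ & $(4,1,1)$ & $(4,1)$ & $(7y^2-5y^3)/2$ & $1$ & none\\
$\cQ(8)$ & $(4,4)$ & $(-2,4)$ & $(35y^{-1}+140-70y+28y^2-5y^3)/128$ & $1$ & $5$\\ \bottomrule
\end{tabular}
\medskip
\caption{The strata with $r=1$. The last two columns list the positive rational $y$ for which $U(x)/x=\pm1$.}
\label{tab:U}
\end{table}

Attaching half-planes to $\Gamma$ produces a sphere with a symmetric meromorphic form, which is determined by its zeros and poles.
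So, near the limit, $\Gamma$ has a neighborhood $N$ with a coordinate $x$ in which
\[
\tau(x)=-x,\qquad \omega=x^a(x^2-\eps^2)^b\,dx,\qquad x(z)=\eps,
\]
with $(a,b)$ as in Table \ref{tab:U}.
The complement of $N$ is the complement in $X_0$ of small discs about the collapsed points.
The set $N$ is a disc, except in $\cQ(8)$.
There it is an annulus whose inner boundary has $|x|\asymp|\eps|^8$ and surrounds the regular fixed point of $X_0$.

Conversely, this recipe gives a surface $X_\eps\in\cM$ for every $X_0$ in the limiting orbit and every small $\eps\neq0$, and $X_{-\eps}=X_\eps$.
The family is connected and is determined by the orbit of $X_0$.
With Theorem \ref{thm:LN}, this proves Corollary \ref{cor:connected} and shows that $\Omega E_8(2,1,1)$ and $\Omega E_5(4,4)$ are connected.

Put $m=a+2b$, and let $U$ be the odd primitive of $x^a(x^2-1)^b$, scaled so that $U(1)=1$.
The odd primitive of $\omega$ on $N$ is $t\,U(x/\eps)$, where $t$ is a constant multiple of $\eps^{m+1}$.
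Varying $\eps$ is a rel deformation with parameter $t$.

\begin{lemma}\label{lem:W}
As $\eps\to0$, the form $\omega'$ can be scaled to remain bounded outside $N$ while its odd primitive $W$ on $N$ satisfies $W(x)=x+o(\eps)$ for $|x|\asymp|\eps|$.
\end{lemma}
\begin{proof}
The curves $X_\eps$ converge to $X_0$, with its two fixed points identified in the case of $\cQ(8)$.
After scaling, $\omega'$ converges to a nonzero stable differential.
It has no residue at the node, because $\Gamma$ is invariant and $\omega'$ is anti-invariant.
So the limit is a conjugate eigenform of $X_0$.

The limit does not vanish at the zero of $X_0$.
Indeed, $\omega$ and all invariant forms vanish there, and the canonical system has no base point.
We may therefore scale so that the linear coefficient of $W$ is $1$.
By the Cauchy estimates, the higher powers of $x$ in $W$ contribute $O(x^3)$, and in the annular case the negative powers contribute $O(\eps^8/x)$.
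\end{proof}

\begin{proposition}\label{prop:equation}
Let $p$ be a periodic point not fixed by $\tau$, with velocity $\alpha$.
On $X_\eps$ it is the point $x=\alpha'\eps$ of $N$.
Moreover $\alpha\neq0,\pm1$, and
\[
U(\alpha')=\alpha,\qquad U(\alpha)=\alpha'.
\]
\end{proposition}
\begin{proof}
Proposition \ref{prop:trivial} gives $\alpha\neq0$.
Let $\eps\to0$ along a ray.
The point $p$ moves with bounded speed in $t$, so it converges to a point $p_0\in X_0$.

Suppose $p_0$ is not a collapsed point.
Then $p=p_0+\alpha t$ in a flat chart outside $N$.
Rotating $\eps$ to $-\eps$ changes the sign of $t$, so $\tilde p=p_0-\alpha t$ is also a periodic point of $X_\eps$.
The relation $\int_{\tilde p}^p\omega=\alpha\int_{\tau z}^z\omega$ holds on an open subset of $\cM$, by $\GL^+(2,\RR)$-invariance.
Theorem \ref{thm:filip} gives $\int_{\tilde p}^p\omega'=2\alpha'W(\eps)$.
The left side is $O(\eps^{m+1})$ and the right side is asymptotic to $2\alpha'\eps$, a contradiction.

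So $p\in N$.
The value at $p$ of the odd primitive of $\omega$ is affine in $t$, has slope $\alpha$, and tends to $0$.
It therefore equals $\alpha t$.
Hence $x(p)=x_0\eps$ for a constant $x_0$ with $U(x_0)=\alpha$, and $\int_{\tau p}^p\omega=\alpha\int_{\tau z}^z\omega$ on an open set.
Theorem \ref{thm:filip} gives $W(x_0\eps)=\alpha'W(\eps)$, so $x_0=\alpha'$ by Lemma \ref{lem:W}.
The second equation is the conjugate of the first.
Finally $\alpha'\neq\pm1$, because $p$ is not a zero.
\end{proof}

\begin{lemma}\label{lem:solve}
The only solutions in Proposition \ref{prop:equation} are $\alpha=\pm\sqrt2$ in $\cQ(2,1,-1^3)$, $\alpha=\pm\sqrt3$ in $\cQ(6,-1^2)$, and $\alpha=\pm\sqrt5$ in $\cQ(8)$.
\end{lemma}
\begin{proof}
If $\alpha'=\alpha$, then $\alpha^2\neq1$ is a rational square in the column $+1$ of Table \ref{tab:U}, and there is none.
If $\alpha'=-\alpha$, then $\alpha^2$ appears in the column $-1$.
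It remains to exclude $\alpha'\neq\pm\alpha$.
We use the fact that an increasing function exchanges no two distinct points.

If $b=2$, then $U$ is increasing, so there is nothing more to prove.
If $b$ is odd, then $U$ maps $[-1,1]$ increasingly onto itself and decreases on $(1,\infty)$.
So $\alpha$ and $\alpha'$ lie outside $[-1,1]$ and have opposite signs.
The increasing function $-U$ then exchanges $|\alpha|$ and $|\alpha'|$, which forces $\alpha'=-\alpha$.

In $\cQ(8)$ the function $U$ decreases on $(0,\infty)$, so the same argument handles opposite signs.
Suppose that $\alpha$ and $\alpha'$ are distinct and, say, positive.
One of them lies in $(0,1)$, where $xU(x)$ increases from $35/128$ to $1$.
Thus the rational number $n=\alpha\alpha'$ lies in $(35/128,1)$.

For a nonarchimedean absolute value on $K$, the inequality $|5x^2|>1$ implies $|U(x)|>|x|$, so such an $x$ is not periodic under $U$.
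Hence $5\alpha^2$ is an algebraic integer, and $5n\in\{2,3,4\}$.
But at a prime above $2$ or $3$, the inequality $|x|<1$ implies $|U(x)|>1$.
So $\alpha$ and $\alpha'$ are units at these primes, a contradiction.
\end{proof}

\subsection{One pair of zeros: the discriminant}\label{sec:disc}
Consider the three cases of Lemma \ref{lem:solve}.
Replacing $p$ by $\tau p$, we may assume $\alpha>1$, so that $x(p)=-\alpha\eps$.
Let $X_0$ be horizontally periodic and take $t>0$.
The ray $x/\eps\le-1$ is then a horizontal separatrix that leaves $\tau z$ to the right, contains $p$, and continues into a prong of $X_0$.
As $\eps$ runs through the $m+1$ arguments with $t>0$, every right-pointing prong occurs.
Since $\tau$ reverses the prongs, we may place $p$ on any prong of the diagrams in Theorem \ref{thm:LN}.

Renumber the prongs by $-m\le j\le m+1$ so that $p$ lies on prong $0$.
Counting angles along $\Gamma$ shows that on $X_\eps$ the prong $j$ starts at a zero of velocity $v_j$, where
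\[
\begin{array}{lll}
v_j=-1,\,0,\,1 & \text{for } |j|\le1,\ \ 2\le|j|\le3,\ \ |j|\geq4 & \text{in }\cQ(2,1,-1^3),\\
v_j=-1,\,1 & \text{for } |j|\le3,\ \ |j|\geq4 & \text{in }\cQ(6,-1^2)\text{ and }\cQ(8).
\end{array}
\]
Now increase $t$.
A saddle connection of $X_0$ of length $L$ from an even prong $i$ to an odd prong $j$ acquires the length $L+(v_j-v_i)t$.
If $i=0$, the point $p$ reaches its far end at $t=L/(\alpha-v_j)$.
By Lemma \ref{lem:collide}, some saddle connection must have vanished by that time.

\emph{The case $\alpha=\sqrt2$.}
Here $D=8k^2$.
Suppose $k\geq2$ and let $X_0$ be as in Theorem \ref{thm:LN}(1).

Place $p$ on the prong numbered $2$ there.
It reaches the far end at $t=\lambda/(\sqrt2+1)$.
Only the saddle connections of length $\mu$ shrink, and they do so at rate $1$.
So $\mu\le(\sqrt2-1)\lambda$.

Next place $p$ on the prong numbered $1$.
It reaches the far end at $t=\mu/\sqrt2$.
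Only the saddle connections of length $\lambda$ shrink, at rate at most $2$.
So $\mu\geq\lambda/\sqrt2$.
These inequalities are incompatible, and hence $D=8$.

\emph{The cases $\alpha=\sqrt3$ and $\alpha=\sqrt5$.}
Suppose $D\neq5$ and let $X_0$ be as in Theorem \ref{thm:LN}(2).
Place $p$ on the prong numbered $3$ there.
It reaches the far end at $t=\lambda/(\alpha+1)<\lambda/2$.
Every saddle connection has constant length except the invariant one, which now joins the prongs $4$ and $-3$.
In $\cQ(6,-1^2)$ it has length $2\lambda-2t$.
In $\cQ(8)$ it is cut at the regular fixed point into two pieces of length $\lambda-2t$.
Nothing vanishes in time, so $D=5$.
In particular $\alpha=\sqrt3$ does not occur.

This proves part (1) of Theorem \ref{thm:main}.
By Proposition \ref{prop:equation}, it also shows that the loci in part (2) have at most two periodic points not fixed by $\tau$.

\subsection{The exceptional points}
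It now suffices to find some eigenform component with $\kappa=(2,1,1)$, and some component with $\kappa=(4,4)$, that has a periodic point not fixed by $\tau$.
Part (1) will then identify these components.

Let $O$ be the vertex set of a regular octagon or of a regular icosahedron, and let $G$ be its full symmetry group.
Put $d=2$ or $d=5$, respectively.
The odd functions on $O$ are the sum of the eigenspaces of the adjacency operator with eigenvalues $\pm\sqrt d$.
Let $\cH$ be the Hurwitz space of covers $f\colon X\to\PP^1$ with fiber $O$ and monodromy group $G$, up to affine changes of $f$, with the following branching.
\begin{itemize}
\item \emph{Octagon.}
Over $\infty$ and three finite points, a reflection fixing two vertices.
Over two more points, a reflection fixing no vertex.
Then $\dim\cH=3$, the genus is $3$, and $f$ has polar divisor $p+\tau p+2(z+\tau z+z_0)$.
\item \emph{Icosahedron.}
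Over $\infty$, a rotation of order five.
Over six finite points, a reflection.
Then $\dim\cH=4$, the genus is $5$, and $f$ has polar divisor $p+\tau p+5(z+\tau z)$.
\end{itemize}
Here $\tau$ is the antipodal map, which has $4$ or $0$ fixed points on $X$, and $z$ corresponds to the neighbors of the vertex $p$.

Adjacency defines a symmetric correspondence $T$ on $X$, and $T^2=d$ on the Prym variety.
For $\alpha=\pm\sqrt d$ there is thus an eigenform $\omega$ with $T^*\omega=\alpha\omega$, unique up to scale.
The divisor $T(z)$ is $p+z_0$ or $p+2z+2\tau z$.
So for a path $\gamma$ from $\tau z$ to $z$,
\begin{equation}\label{eq:hecke}
\partial(T\gamma)=p-\tau p,\qquad \int_{T\gamma}\omega=\alpha\int_\gamma\omega.
\end{equation}
Let $Z\subset\cH$ be the locus where one of the two eigenforms has divisor $z+\tau z+2z_0$ in the octagonal case, or $4z+4\tau z$ in the icosahedral case.

\emph{Step 1: each component of $Z$ has dimension at least two.}
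For the octagon, use the local parameter $f^{-1/2}$.
The equation $T^*\omega=\alpha\omega$ at $z$ shows that $\omega$ vanishes at $z$ if and only if it vanishes at the fixed point $z_0$, where its order is even.
So $Z$ is locally given by one equation.

For the icosahedron, write $f=s^{-5}$ and $\omega=\sum_{k\geq1}\omega_ks^{k-1}ds$ near $z$.
Let $\zeta$ be a suitable primitive fifth root of unity.
The neighbors of the point $s$ are the points $\zeta^{\pm1}s$, the antipodes of the points $\zeta^{\pm2}s$, and a point near $p$.
For $5\nmid k$ this gives
\[
(\zeta^k+\zeta^{-k}-\zeta^{2k}-\zeta^{-2k})\,\omega_k=\alpha\,\omega_k.
\]
The factor on the left is $\pm\sqrt5$, with a sign depending on the quadratic character of $k$.
So one eigenform has $\omega_1=\omega_4=0$ and the other has $\omega_2=\omega_3=0$, and $Z$ is locally given by two equations.

It also follows that an anti-invariant holomorphic form vanishing to order four at $z$ is an eigenform.
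Otherwise both of its eigencomponents would have divisor $4z+4\tau z$.

\emph{Step 2: $Z$ is not empty.}
For the octagon, put $A=2(f+1)^2(f^2+1)-f^4$, and let $H$ be the smooth curve of genus 2 defined by
\[
\eta^2=A^2-f^8=4(f+1)^2(f^2+1)(2f^3+2f^2+2f+1).
\]
The function $A+\eta$ has divisor $8P-8\infty$ for a point $P$ over $f=0$.
The class of $P-\infty$ has order exactly $8$, because functions with a single pole of order at most $4$ at $\infty$ are polynomials in $f$.
So $u^8=A+\eta$ defines a connected unramified cover of $H$.
It is Galois over the $f$-line, with group $G$ generated by $u\mapsto e^{\pi i/4}u$ and $j\colon(u,\eta)\mapsto(f/u,-\eta)$.

The local monodromy is conjugate to $j$ at the branch points where $A/f^4=1$, namely $\infty$ and the roots of the cubic.
It lies in the other class of reflections at $f=\pm i$.
Hence the quotient $X$ by $j$ lies in $\cH$.
The form $(u-f/u)(f+1)\,df/\eta$ is holomorphic and $j$-invariant, is an eigenform of $T$, and vanishes at every point over $\infty$.
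It descends to a form on $X$ vanishing at $z$, so $X\in Z$.

For the icosahedron we use the classical function
\[
R(y)=y^{10}+10y^4+5y^{-2}.
\]
The equation $R(y)=C$ is Jacobi's sextic in $y^2$ for the parameters $A=0$ and $B=1$.
Its monodromy group is $G$ acting on $O$, with $y\mapsto-y$ as the antipodal map \cite{Klein}.
The twelve critical points of $R$ in $\CC^*$ are the roots of $y^{12}+4y^6-1$.
At these points $R=6(y^4+y^{-2})$ and $R^3=12^3$.
Each of the three critical values has four critical points over it, so its local monodromy is a reflection.

Let $X$ be the normalization of the curve
\[
R(y)=16f-4f^4.
\]
The right side has critical points $f^3=1$ and the same critical values $12f$.
So $f\colon X\to\PP^1$ has six finite branch points, all reflections.
Its monodromy at $\infty$ is the fourth power of an element of order ten.
Its monodromy group has index at most four in $G\cong A_5\times\ZZ/2$ and contains a reflection, so it is $G$.
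Thus $X\in\cH$.
Consider the anti-invariant form
\[
\omega=\frac{(2f-y^4-y^{-2})\,dy}{1-f^3}.
\]
Its numerator vanishes at the nodes of the plane curve, so it is holomorphic where $f$ is finite.
At $p$ the functions $(y,f)$ have orders $(2,-1)$, and $\omega$ has order $0$.
At $z$ they have orders $(-2,-5)$, and $\omega$ has order $4$.
By Step 1, $X\in Z$.

\emph{Step 3: the map sending a point of $Z$ to $(X,\CC\omega)$ has finite fibers.}
Suppose $(X,\omega)$ is constant along a curve in $Z$, and let $\dot f$ be the derivative of $f$ along it.
By \eqref{eq:hecke} the point $p$ is constant.
So the poles of $\dot f$ are no worse than those of $f$, and $\dot f\omega$ has at most simple poles.

Integrating $T^*\omega=\alpha\omega$ gives a linear relation among the integrals of $\omega$ from the points over $\infty$, which do not move, to the points of any other fiber of $f$.
Differentiating this relation along the curve, with the value of $f$ held fixed, gives $T^*(\dot f\omega)=\alpha\dot f\omega$.

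The residues of a form with simple poles over $\infty$ that satisfies this equation are determined by its residue at $p$.
The form $f\omega$ is of this kind and has nonzero residue at $p$.
So for some constant $c$ the form $(\dot f-cf)\omega$ is a holomorphic eigenform, hence a multiple of $\omega$.
Thus $f$ changes only by affine maps, and the curve is a point of $\cH$.

\emph{Conclusion.}
An eigenform component with $r=1$ has dimension three.
By Steps 1--3, the multiples of $\omega$ over a component of $Z$ fill a dense subset of such a component.
The marked surfaces $(X,\omega,p)$ form an irreducible algebraic family of dimension three.
By \eqref{eq:hecke}, this family is open in a subspace defined by real linear equations in period coordinates, so its closure is $\GL^+(2,\RR)$-invariant.
Hence $p$ is a periodic point, of velocity $\alpha\neq0$.
This completes the proof of Theorem \ref{thm:main}. \qed

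\appendix
\section{Good Saddle Connections}\label{app:good}

\begin{proposition}\label{prop:good}
If $\cM$ is not hyperelliptic and $r=1$, then every generic surface in $\cM$ has a good saddle connection.
\end{proposition}

Fix a cylinder direction on a generic surface and make it horizontal.
By Lemma \ref{lem:cyl}, $Y$ has three cylinders, and their circumferences are not all commensurable.
We also write $z$ for the even zero of $q$.

By stability, one component of the graph of horizontal saddle connections is a bouquet of loops at $z$ with trivial holonomy.
Each of the other $k$ components contains at least two of the $6-2g(Y)$ odd singularities, so $k\le3-g(Y)$.
On the other hand, $g(Y)$ equals $3-k$ plus the sum of the genera of the components, viewed as ribbon graphs.
So all components are planar, and each of the $k$ contains exactly two odd singularities.
Such a component is either an edge joining two poles, which we call a \emph{leaf}, or a bouquet at the odd zero together with one edge to a pole.

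The cylinders pair up the \emph{faces}, that is, the boundary circles of the components.
A \emph{corner} is an occurrence of a singularity on a face.
The faces at $z$ are the vertices of a tree dual to the loops, and each is colored according to whether it lies above or below the bouquet.

Given a cylinder of circumference $c$, choose a nonzero $\QQ$-linear map $\varphi\colon K\to\QQ$ with $\varphi(c)=0$ and apply it to the positions of the corners along either face.
Call a corner \emph{extreme} if $\varphi$ has a strict maximum or minimum there among the corners of its face.

\subsection{A criterion}
Suppose $\gamma$ is an \emph{arc} from $z$ to an odd singularity, or a \emph{loop} at $z$ with nontrivial holonomy, and let $\delta$ be a parallel saddle connection.
By genericity, the preimages of $\gamma$ and $\delta$ have periods in constant ratio.
Comparing velocities shows that $\delta$ is also an arc or a loop, and that the ratio is rational.
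The corresponding combination of the preimages is an absolute class with zero period, so it vanishes.
Intersecting with the core curves gives the following rule.
\begin{itemize}
\item[$(*)$] Parallel arcs, or parallel loops, cross each cylinder equally often. A loop crosses each cylinder twice as often as a parallel arc.
\end{itemize}

\begin{lemma}\label{lem:criterion}
Let $C$ be a cylinder with a face $F$ at $z$.
A good saddle connection exists in each of the following cases.
\begin{enumerate}
\item The other face of $C$ contains the odd zero, and either $F$ is a monogon or the other face has an extreme corner at the odd zero.
\item There is no odd zero, the other face of $C$ is that of a leaf, and $F$ has an extreme corner or is a bigon with unequal sides.
\item The stratum is $\cQ(8)$, the two faces of $C$ have the same color, and $F$ has an extreme corner.
\end{enumerate}
\end{lemma}
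\begin{proof}
Let $\gamma$ join two corners across $C$.
Identify the two faces by projecting parallel to $\gamma$, and put $\gamma$ at position $0$.
By $(*)$, another saddle connection parallel to $\gamma$ arises in one of two ways.
It may join a second pair of corners with equal positions.
Or it may be a loop that crosses $C$, passes through an edge ending at a pole, and crosses back.
In the latter case it joins corners $s_1$ and $s_2$ of $F$ with $s_1+s_2\equiv2y\pmod c$, where $y$ is the position of the pole.

If $F$ is a monogon, its only corner is used by $\gamma$, so neither can occur.
In the other part of (1), suppose the extreme corner is a maximum, and join it to a corner of $F$ that minimizes $\varphi$.
Then $\varphi\geq0$ on the corners of $F$ and $\varphi<0$ on the remaining corners opposite, which excludes both possibilities.
Case (3) is the same, with the faces exchanged.

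In (2), join the extreme corner, or either corner of the bigon, to a pole.
The poles have positions $0$ and $c/2$, so both possibilities require $s_1+s_2\equiv0$ for corners $(s_1,s_2)\neq(0,0)$.
The hypothesis rules this out.
\end{proof}

\subsection{Proof of Proposition \ref{prop:good}}
We write $s$ for the length of the edge from the odd zero to the pole.
On the face containing the pole, its position is midway between those of the adjacent corners.

\emph{The strata $\cQ(4,1,-1)$ and $\cQ(2,1,-1^3)$.}
The component of the odd zero has two faces, a monogon of length $\ell$ and a face of length $\ell+2s$.
They cannot be paired with each other.
If the monogon is paired with a face at $z$, then case (1) applies, and this always happens in $\cQ(4,1,-1)$.

Otherwise the monogon is paired with the leaf.
The bouquet at $z$ is a figure eight, whose two monogons are paired with each other and whose bigon has length $c=\ell+2s$.
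The circumferences are $\ell$, $c$ and $c/2$, so $\varphi(\ell)\neq0$.
The corners at the odd zero have positions $0$ and $\ell$, and they are extreme.

\emph{The stratum $\cQ(3,2,-1)$.}
If a monogon of the figure eight at $z$ is paired with a face of the other component, then case (1) applies.
Otherwise its two monogons are paired with each other, and its bigon, of length $c$, is paired with a face $E$.
The other two faces at the odd zero have a common length $\ell$, which is incommensurable with $c$.
The three faces at the odd zero have lengths
\[
(\ell_1,\ \ell_2,\ \ell_1+\ell_2+2s)\qquad\text{or}\qquad(\ell_1,\ \ell_1+\ell_2,\ \ell_2+2s).
\]
In the first case $E$ has corners at the odd zero in positions $0$, $\ell$ and $2\ell$.
In the second, $E$ is a monogon, or a bigon with a side of length $\ell$.
In each case it has an extreme corner at the odd zero.

\emph{The stratum $\cQ(4,-1^4)$.}
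Two of the four faces at $z$ are paired with leaves.
If one of these is a monogon, then case (2) applies.
Otherwise the dual tree is a path whose two ends are paired.
The faces have lengths $\ell_1$, $\ell_1+\ell_2$, $\ell_2+\ell_1$, $\ell_1$, with $\ell_1/\ell_2$ irrational, and case (2) applies to a bigon.

\emph{The stratum $\cQ(8)$.}
Imaginary rel changes the height of a cylinder exactly when its faces have the same color, and it preserves the area.
So at least two of the three cylinders are of this kind.
If one of them has a monogon face, then case (3) applies.

Otherwise all monogons bound the third cylinder, of circumference $\ell$, and the dual tree is a path.
Conservation of area shows that the other two cylinders have the same circumference $c$, so $\ell/c$ is irrational.
A bigon adjacent to a monogon has a side of length $\ell$, and case (3) applies to it.

\emph{The stratum $\cQ(6,-1^2)$.}
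There are five faces at $z$.
Let $F$ be the one paired with the leaf, and assume that case (2) does not apply to it.
Then $F$ is not a monogon.

Suppose $F$ has three sides.
As it has no extreme corner, all three sides are commensurable with its length.
Two of them bound monogons.
The remaining two faces have different lengths, so they are paired with these monogons.
All circumferences are then commensurable, which is impossible.

Suppose $F$ has four sides.
They bound monogons, paired into two cylinders of incommensurable circumferences.
Since there is no extreme corner, paired monogons are opposite each other.
Call this the \emph{symmetric star}.

Suppose $F$ is a bigon, so that both of its sides have the same length $\ell$.
Up to reflection, the lengths of the other four faces are one of
\[
(\ell_1,\ \ell_1+\ell,\ \ell+\ell_2,\ \ell_2),\qquad
(\ell,\ \ell+\ell_1+\ell_2,\ \ell_1,\ \ell_2),\qquad
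(\ell,\ \ell+\ell_1,\ \ell_1+\ell_2,\ \ell_2).
\]
The second list admits no pairing.
In the first and third, the only possible pairing matches the two monogons and the two bigons.
Call the first the \emph{symmetric path}.

In the two symmetric cases, rotate the bouquet through half of its total angle.
This extends to an involution of $Y$ that flips the two cylinders with both faces at $z$ and exchanges the two poles.
It fixes six points, namely $z$, the midpoint of the leaf, and two points in each flipped cylinder.
So it is the hyperelliptic involution, and $q=f\theta^2$, where $\theta$ has divisor $2z$ and $f$ has degree two.
By \S\ref{sec:hyp}, $X$ is hyperelliptic.
The same diagram occurs on all nearby surfaces, contrary to our assumption on $\cM$.

It remains to treat the third list.
Let $C$ be the cylinder with face $F$, of circumference $2\ell$, and let $C_*$ be the cylinder bounded by the two monogons.
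One face of $C_*$ borders $C$, and its far face borders the third cylinder.
Rays from the corner of the far face that cross the common side of $C_*$ and $C$ sweep out an interval of length greater than $\ell$ on the face of the leaf.
So one of them ends at a pole; call it $\gamma$.
By $(*)$, a saddle connection parallel to $\gamma$ crosses $C_*$ and does not enter the third cylinder.
It must therefore end at the same corner of $C_*$, and so it equals $\gamma$.
Hence $\gamma$ is good. \qed

\begin{thebibliography}{99}
\bibitem{Apisa} P. Apisa, \emph{Periodic points in genus two: holomorphic sections over Hilbert modular varieties, Teichm\"uller dynamics, and billiards}, arXiv:1710.05505.
\bibitem{ApisaHH} P. Apisa, \emph{Hurwitz--Hecke invariant subvarieties}, arXiv:2310.13776.
\bibitem{AW} P. Apisa and A. Wright, \emph{Marked points on translation surfaces}, Geom. Topol. 25 (2021).
\bibitem{BF} J. Boulanger and S. Freedman, \emph{There are no primitive Teichm\"uller curves in $\mathrm{Prym}(2,2)$}, arXiv:2211.09737.
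\bibitem{EFW} A. Eskin, S. Filip and A. Wright, \emph{The algebraic hull of the Kontsevich--Zorich cocycle}, Ann. of Math. 188 (2018).
\bibitem{EMMW} A. Eskin, C. McMullen, R. Mukamel and A. Wright, \emph{Billiards, quadrilaterals and moduli spaces}, J. Amer. Math. Soc. 33 (2020).
\bibitem{Filip} S. Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. 183 (2016).
\bibitem{Freedman} S. Freedman, \emph{Periodic points of Prym eigenforms}, J. Mod. Dyn. 20 (2024), 155--181.
\bibitem{GHS} E. Gutkin, P. Hubert and T. Schmidt, \emph{Affine diffeomorphisms of translation surfaces: periodic points, Fuchsian groups, and arithmeticity}, Ann. Sci. \'Ec. Norm. Sup\'er. 36 (2003).
\bibitem{Klein} F. Klein, \emph{Lectures on the Icosahedron and the Solution of Equations of the Fifth Degree}, Dover, 1956.
\bibitem{KM} A. Kumar and R. Mukamel, \emph{Real multiplication through explicit correspondences}, LMS J. Comput. Math. 19 (2016).
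\bibitem{LM} E. Lanneau and M. M\"oller, \emph{Non-existence and finiteness results for Teichm\"uller curves in Prym loci}, arXiv:1704.03210.
\bibitem{LN3} E. Lanneau and D.-M. Nguyen, \emph{Teichm\"uller curves generated by Weierstrass Prym eigenforms in genus 3 and genus 4}, J. Topol. 7 (2014).
\bibitem{LNper} E. Lanneau and D.-M. Nguyen, \emph{Complete periodicity of Prym eigenforms}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem{LNorbits} E. Lanneau and D.-M. Nguyen, \emph{$\GL^+(2,\RR)$-orbits in Prym eigenform loci}, Geom. Topol. 20 (2016), 1359--1426.
\bibitem{LNcomp} E. Lanneau and D.-M. Nguyen, \emph{Connected components of Prym eigenform loci in genus three}, Math. Ann. 371 (2018).
\bibitem{LN4} E. Lanneau and D.-M. Nguyen, \emph{Weierstrass Prym eigenforms in genus four}, J. Inst. Math. Jussieu 19 (2020).
\bibitem{MS} H. Masur and J. Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. 68 (1993).
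\bibitem{MZ} H. Masur and A. Zorich, \emph{Multiple saddle connections on flat surfaces and the principal boundary of the moduli spaces of quadratic differentials}, Geom. Funct. Anal. 18 (2008).
\bibitem{McMullen} C. McMullen, \emph{Prym varieties and Teichm\"uller curves}, Duke Math. J. 133 (2006).
\bibitem{Moller} M. M\"oller, \emph{Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. 165 (2006).
\bibitem{Wright} A. Wright, \emph{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. 18 (2014).
\end{thebibliography}

\end{document}
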